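\documentclass[10pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{hypo}{Hypothesis}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\R}{{\mathbb{R}}}
\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\E}{{\mathbb{E}}}

\begin{document}
\title{A short proof of stochastic acceleration\\ in a random time-dependent potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fast particle in $\R^d$ is scattered by a sequence of independent, smooth, time-dependent potentials. Soret and De Bi\`evre proved that, for $d>5$ and with probability close to one, its kinetic energy is of order $t^{2/5}$, up to an arbitrarily small error in the exponent. We deduce their theorem from one explicit supermartingale, stopped once. The proof uses no scaling limit, no passage time estimate and no decomposition into scales. The known estimates for a single collision, on which the theorem rests, are rederived from Liouville's theorem.
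\end{abstract}

\section{Introduction}\label{s:introduction}
The purpose of this paper is to give an elementary proof of the growth law for the speed of a particle scattered by random time-dependent obstacles. The underlying equation of motion, in $\R^d$, is
\begin{equation}\label{eq:newton}
\ddot q(t)=-\sum_i\lambda_i\nabla V_i(q(t)-x_i,\omega t+\phi_i).
\end{equation}
The $V_i$ are rotated copies of one smooth, localized potential, the $x_i$ are the positions of the obstacles, and the couplings $\lambda_i$ and phases $\phi_i$ are random. Because the obstacles change while the particle crosses them, each collision alters its energy slightly, and these changes add up to an unbounded growth.

Aguer, De Bi\`evre, Lafitte and Parris~\cite{adblp} replaced \eqref{eq:newton} by a Markov chain with independent collisions. They computed the mean and variance of the energy transferred in one collision, and predicted that $\|\dot q(t)\|\sim t^{1/5}$. Soret and De Bi\`evre~\cite{SDB} proved this law for the Markov chain when $d>5$. Their proof adapts a method of Dolgopyat and Koralov~\cite{DK}. It goes through a Bessel scaling limit, an auxiliary walk on dyadic levels, and two-sided estimates on the time spent at each level. A shorter route is offered by the Lyapunov function theory of processes with asymptotically zero drift~\cite{Lamperti,MVW,MPW,Popov}, where rates of escape are obtained by combining return probabilities with passage times.

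We show that neither return probabilities nor passage times are needed. Let $v_n$ be the velocity after $n$ collisions, and set
$$
u_n=\frac{\|v_n\|^6}{\|v_0\|^6+n}.
$$
Taylor's formula shows that, for small $\theta>0$, the expected increase of $u_n+u_n^{-\theta}$ in one step is at most a constant times $(\|v_0\|^6+n)^{-1}$. After multiplication by a small negative power of $\|v_0\|^6+n$, these errors are summable. One application of optional stopping then bounds $u_n$ from above and from below, for all $n$ at once.

Section~\ref{s:model} contains the model, the main result (Theorem~\ref{thm:main}) and the estimates for one collision (Theorem~\ref{thm:collision}). In Section~\ref{s:strategy} we reduce the main result to a statement about processes on the half-line (Theorem~\ref{thm:escape}), and compare our argument with earlier ones. That statement is proved in Section~\ref{s:proof}. Theorem~\ref{thm:collision} is quoted from~\cite{adblp} in~\cite{SDB}; we give a short proof of it in Appendix~\ref{s:appendix}, so that the paper is self-contained.

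\section{The Markov chain model}\label{s:model}
Fix a frequency vector $\omega\in\R^m$, a free path $\ell>0$, and a potential as follows.
\begin{hypo}\label{hyp:V}
The function $V:\R^d\times\T^m\to\R$ is smooth, $V(q,\phi)=0$ for $\|q\|\geq\frac12$, and $W:=\omega\cdot\nabla_\phi V$ does not vanish identically.
\end{hypo}
A collision with incoming velocity $v$ and direction $e=v/\|v\|$ is described by four independent parameters $\kappa=(b,U,\phi,\lambda)$. The impact parameter $b$ is uniform in $\{b\cdot e=0,\ \|b\|\leq\frac12\}$. The orientation $U\in\mathrm{SO}(d)$ and the phase $\phi\in\T^m$ are uniform. The coupling $\lambda\in[-1,1]$ has any law not concentrated at $0$. With $V_U(q,\phi)=V(U^{-1}q,\phi)$, the particle follows
\begin{equation}\label{eq:scatter}
\ddot q(t)=-\lambda\nabla V_U(q(t),\omega t+\phi),\qquad q(0)=b-\tfrac12e,\quad \dot q(0)=v,
\end{equation}
and its outgoing velocity is denoted by $v+R(v,\kappa)$. A bar denotes the average over $\kappa$.

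A slow particle could be trapped, so $R$ is only guaranteed to exist when $\|v\|$ is at least some large constant $r_*$. Below $r_*$ we put $R=0$. Any other convention would do, since the speed stays above $r_*$ on the event that we construct. Drawing fresh parameters $\kappa_n$ at each step, we define
\begin{equation}\label{eq:chain}
v_{n+1}=v_n+R(v_n,\kappa_n),\qquad t_n=\ell\sum_{j=1}^n\frac1{\|v_j\|},\qquad
\dot q(t)=v_n\quad\text{for } t_{n-1}<t\leq t_n .
\end{equation}
The result to be proved is \cite[Theorem 2.1]{SDB}.

\begin{theorem}\label{thm:main}
Let $d>5$ and $0<\nu\leq\frac65$. There are positive constants $c(\nu)$ and $C(v_0,\nu)$, the first independent of $v_0$, such that
\begin{equation}\label{eq:main}
\lim_{\|v_0\|\to\infty}\P\left(\forall t>\frac1{\|v_0\|},\ \ c(\nu)\,t^{\frac15-\nu}\leq\|\dot q(t)\|\leq C(v_0,\nu)\,t^{\frac15+\nu}\right)=1.
\end{equation}
For $\nu>\frac65$ the same holds, with the lower bound restricted to $t\geq1$.
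\end{theorem}

The content of the theorem lies in small $\nu$. In~\cite{SDB}, \eqref{eq:main} is written for every $\nu>0$, but a restriction is necessary when $\nu>\frac65$. Indeed, at $t=2/\|v_0\|$ only a bounded number of collisions have occurred, so the speed is of order $\|v_0\|$, which is then much smaller than $t^{1/5-\nu}$.

All that we need to know about collisions is the following.

\begin{theorem}[\cite{adblp}]\label{thm:collision}
Let $d>5$ and $\gamma=(d-2)/6$. There are $r_*,M,\sigma>0$ such that, for $r=\|v\|\geq r_*$, the particle leaves the scatterer and $\Delta=\|v+R(v,\kappa)\|^3-\|v\|^3$ satisfies
\begin{equation}\label{eq:collision}
|\Delta|\leq M,\qquad \overline{\Delta}=\frac{\gamma\sigma^2}{r^3}+O(r^{-4}),\qquad \overline{\Delta^2}=\sigma^2+O(r^{-1}).
\end{equation}
\end{theorem}
We take $r_*^3\geq2M$, so that $\|v_{n+1}\|\geq\frac12\|v_n\|$ always holds. In \cite[Theorem 4.1]{adblp} and \cite[Theorem 2.2]{SDB}, the result is expressed through the energy transfer $\Delta E=O(r^{-1})$, as
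$$
\overline{\Delta E}=\tfrac{d-3}{2}D^2r^{-4}+O(r^{-5}),\qquad \overline{(\Delta E)^2}=D^2r^{-2}+O(r^{-3}),\qquad D>0.
$$
Since $\Delta=3r\,\Delta E+\frac3{2r}(\Delta E)^2+O(r^{-6})$, this is \eqref{eq:collision} with $\sigma=3D$.

The law of $\kappa$ given above is that of~\cite{adblp}. In~\cite{SDB} it is partly implicit: the orientation, which is immaterial for radial $V$, does not appear in the notation, but the estimates taken from~\cite{adblp} are averaged over it. (Without that average, $D$ would in general depend on $e$.) Sections~\ref{s:strategy} and~\ref{s:proof} use nothing but \eqref{eq:collision}. They therefore prove Theorem~\ref{thm:main} for every law of $\kappa$, with or without orientations, for which the estimates used in~\cite{SDB} hold.

\section{Strategy of the proof}\label{s:strategy}
Let $(\xi_k)_{k\geq0}$ be a positive process, adapted to a filtration $(\mathcal F_k)$, with $\xi_0$ deterministic. Write $\E_k=\E(\,\cdot\mid\mathcal F_k)$ and $\Delta_k=\xi_{k+1}-\xi_k$.

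\begin{hypo}\label{hyp:xi}
There are $\gamma\in\R$ and $\xi_+,M,\sigma>0$ such that, on $\{\xi_k>\xi_+\}$,
$$
|\Delta_k|\leq M,\qquad \E_k(\Delta_k)=\frac{\gamma\sigma^2+o(1)}{\xi_k},\qquad \E_k(\Delta_k^2)=\sigma^2+o(1).
$$
Here $o(1)$ is bounded in modulus by a deterministic function of $\xi_k$ that tends to $0$ at infinity. Neither this function nor the constants depend on $k$ or $\xi_0$.
\end{hypo}

Nothing is assumed below $\xi_+$. By Theorem~\ref{thm:collision}, the hypothesis holds for $\xi_k=\|v_k\|^3$, and $d>5$ means $\gamma>\frac12$. It also holds, with $\sigma=1$, for the general chains of \cite[Hypothesis 2]{SDB}. Their increments are $w_k+\gamma/\xi_k+G_0+G_1$, where the $w_k$ are i.i.d., bounded, centered and of variance one, $G_0=o(1)$ is conditionally centered, and $G_1=o(1/\xi_k)$. Part (ii) of the next theorem thus contains \cite[Theorem 3.1]{SDB}, and part (i) adds a rate.

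\begin{theorem}\label{thm:escape}
Assume Hypothesis~\ref{hyp:xi} with $\gamma>\frac12$, and put $s_k=\xi_0^2+k$.
\begin{itemize}
\item[(i)] Let $0<\nu<1$ and $0<\theta<\min\{1,\gamma-\frac12\}$. Then, as $\xi_0\to\infty$,
$$
\P\left(\forall k\geq0,\ \ s_k^{1-\nu}\leq\xi_k^2\leq s_k^{1+\nu}\right)=1-O\big(\xi_0^{-2\theta\nu}\big).
$$
\item[(ii)] For every $\nu>0$,
$$
\lim_{\xi_0\to\infty}\P\left(\forall k\geq0,\ \ (\xi_0+\sqrt k)^{1-\nu}\leq\xi_k\leq(\xi_0+\sqrt k)^{1+\nu}\right)=1.
$$
\end{itemize}
\end{theorem}

The main result follows by converting the number of collisions into time.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $0\leq a_-<\frac16<a_+<1$ by
$$
\frac{a_-}{1-a_-}=\max\{\tfrac15-\nu,0\},\qquad \frac{a_+}{1-a_+}=\tfrac15+\nu ,
$$
and let $s_n=\|v_0\|^6+n$. By Theorem~\ref{thm:escape}~(i), with probability tending to one,
$$
s_n^{a_-}\leq\|v_n\|\leq s_n^{a_+}\qquad\text{for all } n\geq0 .
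$$
On this event, \eqref{eq:chain} gives, for $n\geq1$,
$$
t_{n-1}\geq\ell(n-1)s_n^{-a_+},\qquad t_n\leq\ell\sum_{j=1}^nj^{-a_-}\leq2\ell s_n^{1-a_-}.
$$
In particular $t_n\to\infty$. Let $t>1/\|v_0\|$ and choose $n$ with $t_{n-1}<t\leq t_n$, so that $\dot q(t)=v_n$. Then
$$
s_n^{1-a_+}=(s_1+n-1)s_n^{-a_+}\leq s_1+\frac t\ell\leq\Big(s_1\|v_0\|+\frac1\ell\Big)t,
\qquad s_n^{1-a_-}\geq\frac t{2\ell}.
$$
Raising the first inequality to the power $\frac15+\nu$ gives the upper bound in \eqref{eq:main}. If $\nu\leq\frac15$, raising the second to the power $\frac15-\nu$ gives the lower bound, with $c(\nu)=(2\ell)^{\nu-1/5}$.

If $\nu>\frac15$, take $c(\nu)=\frac12\min\{1,\ell\}$. For $t\geq1$ the lower bound follows from $\|v_n\|\geq1$. For $t<1$ and $\nu\leq\frac65$, note that $t>\min\{1,\ell\}/\|v_{n-1}\|$, whence $\|v_n\|\geq\frac12\|v_{n-1}\|\geq c(\nu)/t\geq c(\nu)t^{1/5-\nu}$.
\end{proof}

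Before proving Theorem~\ref{thm:escape}, we comment on the closest earlier work. The use of powers of $\xi_k$ as Lyapunov functions, and the transience condition $\gamma>\frac12$, go back to Lamperti~\cite{Lamperti}. Almost sure bounds of order $\sqrt k$ for large $k$, up to logarithms, are due to Menshikov, Vachkovskaia and Wade~\cite[Sections 3--4]{MVW}; see also \cite[Sections 2.8 and 3.10]{MPW}. Our upper bound rests on the same drift inequality as theirs.

The difference lies in the lower bound. The established scheme, recently described and extended by Popov~\cite{Popov}, has three parts. An increasing Lyapunov function bounds the time needed to reach a level, a decreasing one bounds the probability of falling back from it, and the two estimates are combined along a sequence of scales. Here all three are replaced by the one-step inequality \eqref{eq:key}. The point is that a small negative power of $\xi_k$ has a \emph{strictly} negative drift, whose size already determines the rate of escape.

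The remaining devices are known. Lyapunov functions built on the ratio $\xi_k^2/k$ occur in~\cite{MV}, in the study of recurrence for walks with time-dependent drift. Decreasing weights in a maximal inequality are used in~\cite{Chow}, and the absorption of summable errors into a supermartingale in~\cite{RS}.

\section{Proof of Theorem~\ref{thm:escape}}\label{s:proof}
Fix $0<\theta<\min\{1,\gamma-\frac12\}$ and set
$$
u_k=\frac{\xi_k^2}{s_k},\qquad H_k=u_k+u_k^{-\theta}.
$$
Thus $H_0=2$, and $H_k$ is large when $\xi_k^2$ is much larger or much smaller than $s_k$.

\begin{lemma}\label{lem:drift}
There are $K>0$ and $\xi_*\geq1$, independent of $k$ and $\xi_0$, such that
$$
\E_k(H_{k+1})\leq H_k+\frac K{s_k}\qquad\text{on }\{\xi_k\geq\xi_*\}.
$$
\end{lemma}

\begin{proof}
For fixed $p\in\R$, expanding $(1+\Delta_k/\xi_k)^{2p}$ to second order gives
$$
\E_k\big(\xi_{k+1}^{2p}\big)=\xi_k^{2p}\left(1+\frac{\sigma^2p(2\gamma-1+2p)+o(1)}{\xi_k^2}\right).
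$$
Take $p=1$ and $p=-\theta$. Since $2\theta<2\gamma-1$, there are $A,\rho>0$ and $\xi_*\geq1$ such that, on $\{\xi_k\geq\xi_*\}$,
$$
\E_k\big(\xi_{k+1}^2\big)\leq\xi_k^2+A,\qquad
\E_k\big(\xi_{k+1}^{-2\theta}\big)\leq\xi_k^{-2\theta}\Big(1-\frac\rho{\xi_k^2}\Big).
$$
The first inequality yields $\E_k(u_{k+1})\leq u_k+A/s_k$. The second, together with $s_{k+1}^\theta\leq s_k^\theta(1+1/s_k)$, yields
\begin{equation}\label{eq:key}
\E_k\big(u_{k+1}^{-\theta}\big)\leq u_k^{-\theta}\Big(1+\frac1{s_k}-\frac\rho{\xi_k^2}\Big)
=u_k^{-\theta}+\frac{u_k^{-\theta}}{s_k}\Big(1-\frac\rho{u_k}\Big)
\leq u_k^{-\theta}+\frac{\rho^{-\theta}}{s_k}.
\end{equation}
For the last step, observe that $1-\rho/u_k\leq0$ if $u_k\leq\rho$, while $u_k^{-\theta}\leq\rho^{-\theta}$ otherwise. The lemma follows with $K=A+\rho^{-\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
(i) Suppose $\xi_0^{1-\nu}\geq\xi_*$. Put $\delta=\theta\nu$ and
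$$
Y_k=s_k^{-\delta}H_k+K\sum_{j\geq k}s_j^{-1-\delta},\qquad
\tau=\inf\big\{k\geq0:\ u_k\notin[s_k^{-\nu},s_k^{\nu}]\big\}.
$$
For $k<\tau$ we have $\xi_k^2\geq s_k^{1-\nu}\geq\xi_*^2$. Lemma~\ref{lem:drift} and $s_{k+1}^{-\delta}\leq s_k^{-\delta}$ then give $\E_k(Y_{k+1})\leq Y_k$. Hence $(Y_{k\wedge\tau})_k$ is a nonnegative supermartingale. If $\tau<\infty$, then either $u_\tau>s_\tau^\nu\geq s_\tau^\delta$ or $u_\tau^{-\theta}>s_\tau^\delta$, so $Y_\tau\geq1$. Therefore, for every $k$,
$$
\P(\tau\leq k)\leq\E(Y_{k\wedge\tau})\leq Y_0\leq\Big(2+K+\frac K\delta\Big)\xi_0^{-2\delta}.
$$
Letting $k\to\infty$ proves (i).

(ii) For $\xi_0\geq1$ the event increases with $\nu$, so we may assume $\nu<1$. We have $s_k\leq(\xi_0+\sqrt k)^2\leq2s_k$. As soon as $\xi_0^\nu\geq2$, the event in (ii) therefore contains the event in (i) with parameter $\nu/2$.
\end{proof}

\appendix
\section{Appendix}\label{s:appendix}
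In~\cite{adblp}, Theorem~\ref{thm:collision} is obtained by computing the average energy transfer to fourth order in $1/\|v\|$. We avoid this computation: it is enough to know that an expansion exists, because conservation of phase space volume then fixes its coefficients. The idea that Liouville's theorem ties the energy drift to the energy diffusion is familiar in physics, at the level of Fokker--Planck equations; see~\cite{HJ} and the references there.

\begin{proof}[Proof of Theorem~\ref{thm:collision}]
We work in the frame of the scatterer. Then $U$ is the identity, $e$ is uniform on the unit sphere, and the bar is an average over $(e,b,\phi,\lambda)$, which ranges over a compact set. All error terms below are uniform on that set.

\medskip\noindent\textbf{Step 1: Existence of an expansion.}
Let $\eps=1/r$ and $Q(y)=q(\eps y)$. Equation \eqref{eq:scatter} becomes
$$
Q''(y)=-\eps^2\lambda\nabla V(Q(y),\phi+\eps\omega y),\qquad Q(0)=b-\tfrac12e,\quad Q'(0)=e.
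$$
The solution depends smoothly on all parameters, including at $\eps=0$, where it is $b+(y-\frac12)e$. For small $\eps$ we thus have $\|Q(2)\|>\frac12$ and $Q(2)\cdot Q'(2)>0$, so the particle has left the scatterer for good at $y=2$. Along the motion, the time derivative of $\frac12\|\dot q\|^2+\lambda V$ is $\lambda W$. Hence
$$
\|v+R\|^2=\eps^{-2}+2\eps I(\eps),\qquad I(\eps)=\lambda\int_0^2W(Q(y),\phi+\eps\omega y)\,\rd y,
$$
where $I$ is smooth, and
$$
\Delta=\eps^{-3}\big[(1+2\eps^3I)^{3/2}-1\big]=3I+\tfrac32\eps^3I^2+O(\eps^6).
$$
So $\Delta$ is bounded and, with $\sigma^2=9\,\overline{I(0)^2}$ and some constants $\mu_j$,
\begin{equation}\label{eq:expansion}
\overline\Delta=\mu_0+\mu_1\eps+\mu_2\eps^2+\mu_3\eps^3+O(\eps^4),\qquad \overline{\Delta^2}=\sigma^2+O(\eps).
\end{equation}
Suppose $\sigma=0$. By continuity, $W(\cdot,\phi)$ then has zero integral along every line, for every $\phi$. Given $\zeta\in\R^d$, integrating first along a direction orthogonal to $\zeta$ shows that the Fourier transform of $W(\cdot,\phi)$ vanishes at $\zeta$. Thus $W=0$, contrary to Hypothesis~\ref{hyp:V}. Hence $\sigma>0$.

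\medskip\noindent\textbf{Step 2: An invariant measure.}
Fix $\lambda$. The vector field $(v,-\lambda\nabla V,\omega)$ on the space of triples $(q,v,\phi)$ is divergence free, and it is transversal to
$$
\Sigma_\pm=\{(q,v,\phi):\ \|q\|=\tfrac12,\ \pm\, q\cdot v>0\}.
$$
By Step~1, a trajectory that enters through $\Sigma_-$ with speed at least $r_*$ leaves the ball. It does so through $\Sigma_+$, since a trajectory tangent to the sphere is a straight line that misses the open ball. Step~1 also applies to the time-reversed motion, in which $\omega$ is replaced by $-\omega$. Hence each point of $\Sigma_+$ with large enough speed is the exit point of exactly one such trajectory.

The map from entry point to exit point preserves the flux of the vector field. This is Liouville's theorem, or the divergence theorem applied to a tube of trajectories. Parametrize either hemisphere by the projection $b$ of $q$ on $v^\perp$. On both $\Sigma_-$ and $\Sigma_+$, the flux measure is then
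$$
\|v\|\,\rd b\,\rd v\,\rd\phi=r^d\,\rd r\,\rd e\,\rd b\,\rd\phi=\tfrac13\,\xi^{2\gamma}\,\rd\xi\,\rd e\,\rd b\,\rd\phi,\qquad \xi=r^3 .
$$
The phase at entry differs from the initial phase in \eqref{eq:scatter} by a translation that depends only on $(v,b)$, and so preserves $\rd\phi$. We equate the integrals of $g(\|v+R\|^3)$ over $\Sigma_-\cap\{\|v\|\geq r_*\}$ and of $g(\|v\|^3)$ over $\Sigma_+$, and average over $\lambda$. This gives
\begin{equation}\label{eq:invariance}
\int_{r_*^3}^\infty\Big(\overline{g(\xi+\Delta)}-g(\xi)\Big)\,\xi^{2\gamma}\,\rd\xi=0
\end{equation}
for every continuous $g$ whose support is compact and far enough from the origin.

\medskip\noindent\textbf{Step 3: Identification of the coefficients.}
Choose a smooth nonzero $f\geq0$ with compact support in $(1,2)$. In \eqref{eq:invariance} take $g(\xi)=f(\xi/L)$ with $L$ large, and substitute $\xi=Lx$. Since $\Delta$ is bounded, Taylor's formula gives
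$$
\int_1^2\Big(L\,\overline\Delta\,f'(x)+\tfrac12\,\overline{\Delta^2}\,f''(x)\Big)x^{2\gamma}\,\rd x=O(L^{-1}).
$$
For $0\leq j\leq3$, put
$$
J_j=\int f'(x)\,x^{2\gamma-j/3}\,\rd x=-\big(2\gamma-\tfrac j3\big)\int f(x)\,x^{2\gamma-j/3-1}\,\rd x .
$$
These numbers are nonzero because $2\gamma>1$. Also $\frac12\int f''(x)x^{2\gamma}\,\rd x=-\gamma J_3$. Inserting \eqref{eq:expansion} with $\eps=(Lx)^{-1/3}$, we find
$$
\mu_0J_0L+\mu_1J_1L^{2/3}+\mu_2J_2L^{1/3}+(\mu_3-\gamma\sigma^2)J_3=O(L^{-1/3}).
$$
Letting $L\to\infty$ forces $\mu_0=\mu_1=\mu_2=0$ and $\mu_3=\gamma\sigma^2$. This proves \eqref{eq:collision}.
\end{proof}

\begin{thebibliography}{ADLP10}

\bibitem[ADLP10]{adblp}
B.~Aguer, S.~De Bi\`evre, P.~Lafitte and P.~E. Parris.
Classical motion in force fields with short range correlations.
\emph{J. Stat. Phys.} 138 (2010), 780--814. arXiv:0906.4676.

\bibitem[Cho60]{Chow}
Y.~S. Chow.
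A martingale inequality and the law of large numbers.
\emph{Proc. Amer. Math. Soc.} 11 (1960), 107--111.

\bibitem[DK09]{DK}
D.~Dolgopyat and L.~Koralov.
Motion in a random force field.
\emph{Nonlinearity} 22 (2009), 187--211.

\bibitem[HJ21]{HJ}
W.~Hodson and C.~Jarzynski.
Energy diffusion and absorption in chaotic systems with rapid periodic driving.
arXiv:2102.13211 (2021).

\bibitem[Lam60]{Lamperti}
J.~Lamperti.
Criteria for the recurrence or transience of stochastic process.~I.
\emph{J. Math. Anal. Appl.} 1 (1960), 314--330.

\bibitem[MPW17]{MPW}
M.~Menshikov, S.~Popov and A.~Wade.
\emph{Non-homogeneous Random Walks}.
Cambridge Tracts in Mathematics 209, Cambridge University Press, 2017.

\bibitem[MV08]{MV}
M.~Menshikov and S.~Volkov.
Urn-related random walk with drift $\rho x^\alpha/t^\beta$.
\emph{Electron. J. Probab.} 13 (2008), 944--960.

\bibitem[MVW08]{MVW}
M.~V. Menshikov, M.~Vachkovskaia and A.~R. Wade.
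Asymptotic behaviour of randomly reflecting billiards in unbounded tubular domains.
\emph{J. Stat. Phys.} 132 (2008), 1097--1133. arXiv:0802.1865.

\bibitem[Pop26]{Popov}
S.~Popov.
Future minima of transient processes: a Lyapunov function approach.
arXiv:2612.36770 (2026).

\bibitem[RS71]{RS}
H.~Robbins and D.~Siegmund.
A convergence theorem for non negative almost supermartingales and some applications.
In \emph{Optimizing Methods in Statistics}, Academic Press, 1971, 233--257.

\bibitem[SD14]{SDB}
E.~Soret and S.~De Bi\`evre.
Stochastic acceleration in a random time-dependent potential.
arXiv:1409.2098 (2014).

\end{thebibliography}
\end{document}
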